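# Sharp decay rates for freezing phase transitions on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Kucherenko and Quas showed that a potential depending on the distance to a $\mathbb Z^d$ subshift freezes if it decays slowly enough. We weaken their condition for every subshift, and show that the new condition is also necessary in several broad settings. We find the exact regularity threshold for freezing in every dimension. It is attained by large classes of shifts of finite type, including the hard-core model, proper colourings and domino tilings. Every linearly repetitive subshift freezes at the optimal rate $n^{-d}$. Finally, all equilibrium states before the transition have full support, which answers a question of the same authors.

## 1. Introduction

### Setting

Let $A$ be a finite alphabet and $X=A^{\mathbb Z^d}$, with shift action $\sigma$. Let $Y\subsetneq X$ be a nonempty subshift of topological entropy $h$. Write $C_n=\{0,\dots,n-1\}^d$ and $B_n=\{-n,\dots,n\}^d$. Distances in $\mathbb Z^d$ use the sup norm $|\cdot|$.

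An *$n$-block* is a pattern on a translate of $C_n$. A pattern is *legal* if it occurs in a point of $Y$. Let $p(n)$ be the number of legal patterns on $C_n$, and put
$$\kappa(n)=n^{-d}\log p(n)-h .$$
Then $\kappa(n)\ge0$ and $\kappa(n)\to0$.

For continuous $\phi:X\to\mathbb R$, the pressure $P(\phi)$ is the maximum of $h(\mu)+\int\phi\,d\mu$ over invariant probability measures. The maximizers are the *equilibrium states*. We say that $\phi$ has a *freezing phase transition* at $\beta_c$ if the set of equilibrium states of $\beta\phi$ is the same for all $\beta>\beta_c$, and differs from that set for all $\beta<\beta_c$. Put
$$\operatorname{var}_k\phi=\sup\{|\phi(x)-\phi(x')|:x|_{B_k}=x'|_{B_k}\}.$$

A *profile* is a positive nonincreasing sequence $a=(a_n)_{n\ge0}$ tending to $0$. Define
$$r(x)=\min\{k\ge0:x|_{B_k}\text{ is illegal}\},\qquad \phi_a(x)=-a_{r(x)},$$
with $r=\infty$ and $\phi_a=0$ on $Y$. Thus $\operatorname{dist}(x,Y)=2^{-r(x)}$ and $\operatorname{var}_k\phi_a\le a_k$.

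We write $f\gtrsim g$ if $f(n)\ge cg(n)$ for some $c>0$ and all $n\ge1$. A profile is *doubling* if $a_{2n}\gtrsim a_n$. "The profile $n^{-\alpha}$" means $a_n=(n+1)^{-\alpha}$.

The function $\beta\mapsto P(\beta\phi_a)$ is continuous, nonincreasing and at least $h$. It equals $\log|A|>h$ at $\beta=0$. Put
$$\beta_c=\inf\{\beta\ge0:P(\beta\phi_a)=h\}\in(0,\infty],$$
and say that **$a$ freezes $Y$** if $\beta_c<\infty$.

For $\beta>\beta_c$, the equilibrium states are exactly the measures of maximal entropy of $Y$, because $\int\phi_a\,d\mu<0$ unless $\mu(Y)=1$. For $\beta<\beta_c$ they all give $Y$ measure zero, because the pressure exceeds $h$ and entropy is affine. Conversely, an equilibrium state for all large $\beta$ maximizes $\int\phi_a\,d\mu$, so it is carried by $Y$. Hence $a$ freezes $Y$ if and only if $\phi_a$ has a freezing phase transition.

### Previous results

The main theorem of Chazottes, Kucherenko and Quas [CKQ] states that $a$ freezes $Y$ if
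$$a_{2n}\ge\kappa(n)+\frac{2\log^+\log_2n+3}{n^d}\qquad(n=1,2,4,\dots).\tag{1}$$
They also show that no potential with $\sum k^{d-1}\operatorname{var}_k\phi<\infty$ freezes. They leave open whether fully supported equilibrium states exist for all $0\le\beta<\beta_c$. To my knowledge, these are the best quantitative results for general subshifts, and the only ones for $d\ge2$. Nonconstructive existence theorems appear in [BKL, He].

More is known for $d=1$.

- Fixed points were treated by Hofbauer [Ho], and shifts of finite type (SFTs) in [KT, Is, CKQ].
- Bédaride, Cassaigne, Hubert and Leplaideur [BCHL] proved that $1/n$ freezes the Thue–Morse shift. They report gaps in the earlier arguments of Bruin and Leplaideur [BL1, BL2] for the Thue–Morse and Fibonacci shifts. See also [Em] on $k$-bonacci shifts.
- Jiang, Li and Sun [JLS] proved, for mixing expanding covering maps such as one-sided full shifts, that a modulus of continuity $a$ permits freezing only if $\liminf(\log n)^{-1}\sum_{k\le n}a_k>0$. They constructed an aperiodic subshift that is frozen by every such $a$.

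### New results

Let $q(n)$ be the largest number of ways to continue a block across one face. Precisely, $q(n)$ is the maximum, over legal blocks $u$ on $C_n$ and $e\in\{\pm e_1,\dots,\pm e_d\}$, of the number of blocks $u'$ on $ne+C_n$ such that $u\cup u'$ is legal. Put
$$\gamma(n)=n^{-d}\log q(n)-h .$$
Since $q(n)\le p(n)$ and $p(kn)\le p(n)q(n)^{k^d-1}$, we have $0\le\gamma(n)\le\kappa(n)$.

**Theorem 1.** *Let $Y$ be any nonempty proper subshift. Suppose that, for some $c>0$, one of the following holds:*

*(a) $a_{2n}\ge c\,(\kappa(n)+n^{-d})$ for $n=1,2,4,\dots$;*

*(b) $a_{8n}\ge c\,(\gamma(n)+n^{-d})$ for $n=1,2,4,\dots$.*

*Then $a$ freezes $Y$.*

Part (a) removes the iterated logarithm from (1). Part (b) also replaces the number of blocks by the number of continuations, which can be bounded for infinite $Y$.

**Theorem 2.** *For every $Y$, every profile $a$ and every $0\le\beta<\beta_c$, every equilibrium state of $\beta\phi_a$ has full support in $X$.*

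The next two theorems close the gap between the existence and nonexistence theorems of [CKQ].

**Theorem 3.** *If a continuous $\phi:X\to\mathbb R$ has a freezing phase transition, then*
$$\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^nk^{d-1}\operatorname{var}_k\phi>0 .$$

**Theorem 4.** *Let $Y$ be an SFT that has the finite extension property, or is a group shift, or is deterministic, or is mirror symmetric. Then a profile $a$ freezes $Y$ if and only if*
$$\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^nk^{d-1}a_k>0.\tag{L}$$

The four classes are defined in Section 6. They contain full shifts on subalphabets, the hard-core model, proper colourings, the Burton–Steif shift discussed in [CKQ], domino tilings, Ledrappier's shift, and some aperiodic Wang shifts.

Consequently, in every dimension, a freezing potential with $\operatorname{var}_n\phi\le a_n$ exists if and only if (L) holds. For $d=1$ this is the threshold of [JLS]. The contribution of Theorems 3 and 4 is the case $d\ge2$.

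The condition in Theorem 1(b) is often exact.

**Theorem 5.** *Let $a$ be doubling, and assume one of the following.*

*(i) $Y$ is arbitrary and $\sum_{k<n}a_k=O(na_n)$, as for the profile $n^{-\alpha}$ with $0<\alpha<1$.*

*(ii) $d=1$, $Y$ is infinite, $h=0$, and the $n$th Rauzy graph of $Y$ is strongly connected with diameter $O(n)$. This includes all infinite minimal subshifts with $p(n)=O(n)$.*

*(iii) $Y$ is infinite, $h=0$, and there is a letter $0$ such that every legal block surrounded by $0$'s is a point of $Y$.*

*Then $a$ freezes $Y$ if and only if $a_n\gtrsim\gamma(n)+n^{-d}$.*

Call $Y$ *linearly repetitive* if, for some integer $K$ and all $n$, every legal $n$-block occurs in every legal $Kn$-block. Examples are primitive substitution shifts in dimension one [DHS], and primitive substitutions by cubes in any dimension [So].

**Corollary 6.**

*(a) Every linearly repetitive subshift is frozen by the profile $n^{-d}$, and by no profile with $a_n=o(n^{-d})$.*

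*(b) If $d=1$ and $Y$ is infinite and linearly repetitive, then a profile $a$ freezes $Y$ if and only if $a_n\gtrsim1/n$.*

*(c) The profile $1/n$ freezes a Sturmian shift if and only if its slope has bounded partial quotients.*

The table compares the rates.

| Subshift | Rate from (1) | Rate proved here |
|---|---|---|
| Full shift on a subalphabet | $n^{-d}\log\log n$ | $n^{-d}$; exactly (L) |
| Aperiodic primitive substitution by cubes | $n^{-d}\log n$ | $n^{-d}$; optimal order |
| Ledrappier's shift ($d=2$, $p(n)=2^{2n-1}$) | $n^{-1}$ | $n^{-2}$; exactly (L) |

The gain in the last row occurs for every SFT in Theorem 4 with $d\ge2$ whose $\kappa(n)$ has a surface term of order $1/n$. I do not obtain a necessary and sufficient condition covering all pairs $(Y,a)$.

Two ideas are taken from [CKQ]: tiling by maximal legal dyadic cubes, and gaining entropy by randomly inserting a missing block. The proofs also use the Whitney decomposition, concave majorants and the chessboard estimate.

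## 2. Preliminaries

We use standard facts on entropy and pressure; see [Ke].

**Upper bounds on pressure.** Let $N=2^M$ with $M\ge1$. For $w\in A^{C_N}$, let $\bar w$ be its periodic extension, and put
$$\mathcal E(w)=\sum_{v\in C_N}a_{r(\sigma^v\bar w)},\qquad Z_N(\beta)=\sum_we^{-\beta\mathcal E(w)} .$$
By the variational principle, $P(\beta\phi_a)=\lim N^{-d}\log Z_N(\beta)$. So $a$ freezes $Y$ provided that, for some $\beta$,
$$Z_N(\beta)\le e^{hN^d+o(N^d)}.\tag{2}$$
If $w$ has an illegal subpattern whose sites all lie within distance $k$ of $v$, then $v$ contributes at least $a_k$ to $\mathcal E(w)$.

A *dyadic cube* is a set $2^iv+C_{2^i}\subset C_N$. It has $2^d$ children if $i\ge1$, and a parent if $i<M$.

**Lower bounds on pressure.** Fix a cube $\Gamma$ of side $n$, and call its translates under $n\mathbb Z^d$ *cells*. For an $n\mathbb Z^d$-stationary random field $\xi$ with finitely many values per cell, let $\mathsf h(\xi)$ be its entropy per cell. Write $S_F\phi=\sum_{v\in F}\phi\circ\sigma^v$.

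Let $z\in X$ be such a field, and let $\nu$ be the average of the laws of $\sigma^vz$ over $v\in\Gamma$. Then $\nu$ is invariant, $n^dh(\nu)=\mathsf h(z)$, and $n^d\int\phi\,d\nu=\mathbb E\,S_\Gamma\phi(z)$. Hence
$$\mathsf h(z)+\mathbb E\,S_\Gamma\phi(z)\le n^dP(\phi),\tag{3}$$
with equality if the law of $z$ is an equilibrium state. If $\xi$ and $z$ are jointly stationary, subadditivity of conditional Shannon entropy over cells gives
$$\mathsf h(z)\ge\mathsf h(\xi)-H(\xi_\Gamma\mid z_\Gamma),\tag{4}$$
where the subscript denotes the data in the cell $\Gamma$.

## 3. Proof of Theorem 1

The iterated logarithm disappears because a dyadic partition carries only bounded information per tile:
$$\sum_\tau4^{-|\tau|}\le1,\tag{5}$$
where $\tau$ ranges over the partitions of $C_N$ into dyadic cubes.

To prove (5), start from $C_N$. At each cube other than a singleton, toss a fair coin to decide whether to stop or to pass to its children. The tree producing $\tau$ has $|\tau|$ leaves, hence fewer than $2|\tau|$ nodes. So $\tau$ is produced with probability at least $4^{-|\tau|}$.

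Choose $\beta$ with $\beta c\ge\log4$ and $\beta a_4\ge\log(4|A|)$. Legal $w$ contribute at most $p(N)=e^{hN^d+o(N^d)}$ to $Z_N(\beta)$. From now on $w$ is illegal.

### Part (a)

Let $\tau(w)$ consist of the maximal dyadic cubes among those that are singletons or carry a legal block of $w$. This is a partition of $C_N$, and every tile has an illegal parent. So a tile of side $n$ contributes at least $n^da_{2n}$ to $\mathcal E(w)$.

A tile of side $n\ge2$ has at most $p(n)$ fillings, and a singleton has at most $|A|$. By the choice of $\beta$,
$$p(n)e^{-\beta n^da_{2n}}\le\tfrac14e^{hn^d},\qquad |A|e^{-\beta a_2}\le\tfrac14e^h .$$
So the $w$ with $\tau(w)=\tau$ contribute at most $4^{-|\tau|}e^{hN^d}$ to $Z_N(\beta)$. Now (5) gives (2).

### Part (b)

For a dyadic cube $Q$ of side $n$, put $Q^*=(Q+B_n)\cap C_N$. Call $Q$ *good* if $w|_{Q^*}$ is legal. Let $\tau(w)$ now consist of the maximal dyadic cubes among those that are singletons or good.

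A tile $Q$ of side $n$ has a parent $\hat Q$, which is not good. All of $\hat Q^*$ lies within distance $4n-1$ of each site of $Q$. So $Q$ contributes at least $n^da_{4n}$ to $\mathcal E(w)$.

Call two tiles *adjacent* if a site of one differs by some $\pm e_i$ from a site of the other.

*Claim: if a tile $Q$ of side $n\ge2$ is adjacent to a tile $R$ of side $m$, then $m\ge n/2$.*

Otherwise $4m\le n$. Every site of $\hat R^*$ is within distance $4m$ of $Q$, so $\hat R^*\subset Q^*$. Since $Q$ is good, so is $\hat R$. This contradicts the maximality of $R$ and proves the claim.

Fix a partition $\tau$ that occurs. Its adjacency graph is connected, so we can order the tiles so that each one after the first is adjacent to an earlier one. We count the $w$ with $\tau(w)=\tau$ by filling the tiles in this order.

Let $Q$ be a tile of side $n\ge2$, not the first. By the claim, an earlier tile contains a dyadic cube $R'$ of side $n/2$ that shares a face with a child of $Q$. Since $R'\cup Q\subset Q^*$, the pattern on $R'\cup Q$ is legal. Fill the children of $Q$ one at a time, each sharing a face with $R'$ or with a child already filled. This gives at most
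$$q(n/2)^{2^d}=e^{n^d(h+\gamma(n/2))}$$
choices for $Q$. By hypothesis (b) at $n/2$,
$$e^{n^d(h+\gamma(n/2))}\,e^{-\beta n^da_{4n}}\le\tfrac14e^{hn^d}.$$
For a singleton we use $|A|e^{-\beta a_4}\le\frac14e^h$.

If the first tile has side $n\ge2$, it has at most $p(n)$ fillings. This costs an extra factor of at most $\Lambda_N=\max_{n\le N}e^{n^d\kappa(n)}$. Since $\kappa(n)\to0$, we have $\Lambda_N=e^{o(N^d)}$.

So the $w$ with $\tau(w)=\tau$ contribute at most $\Lambda_N4^{-|\tau|}e^{hN^d}$, and (5) again gives (2). ∎

## 4. Proof of Theorem 2

Let $\mu$ be an equilibrium state of $\beta\phi_a$ with $0\le\beta<\beta_c$, so that $\mu(Y)=0$. Suppose that $\mu[W]=0$ for a pattern $W$ on $B_\ell$. We show that illegal patterns in all $2^d$ orthants confine the effect of inserting $W$ to a finite region.

For $\varepsilon\in\{\pm1\}^d$ and $R>\ell$, put
$$O_\varepsilon=\{u\in\mathbb Z^d:\ell<\varepsilon_iu_i\le R\text{ for all }i\}.$$
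Let $E$ be the event that $x|_{O_\varepsilon}$ is illegal for every $\varepsilon$. It depends only on the sites in $B_R\setminus B_\ell$.

Some illegal pattern $U$ has $\mu[U]>0$. By Poincaré recurrence, almost every $x\in[U]$ returns to $[U]$ infinitely often under each of the $2^d$ maps $\sigma^\varepsilon$. Hence we can fix $R$ with $\pi:=\mu(E)>0$.

*Claim: if $x\in E$ and $x'$ agrees with $x$ off $B_\ell$, then $r(\sigma^vx)=r(\sigma^vx')$ whenever $|v|>R+\ell$.*

Put $k=|v|-\ell-1\ge R$, and choose $\varepsilon$ with $\varepsilon_iv_i\ge0$ for all $i$. For $u\in O_\varepsilon$ we have $-R\le\varepsilon_i(v_i-u_i)\le k$. So $v+B_k$ contains $O_\varepsilon$. It is also disjoint from $B_\ell$. Thus $x$ and $x'$ carry the same illegal pattern on $v+B_k$, which proves the claim.

Take $\Gamma=B_{R+\ell}$ as the basic cell, and let $x$ have law $\mu$. Consider the cells in which the corresponding translate of $E$ occurs, and mark each independently with probability $\delta$. Let $J$ be the field of marks. Obtain $z$ from $x$ by writing $W$ at the centre of every marked cell.

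With $\eta$ the binary entropy function,
$$\mathsf h(x,J)=\mathsf h(x)+\pi\eta(\delta).$$
Since $\mu[W]=0$, almost surely $\Gamma$ is marked if and only if $z|_{B_\ell}=W$. Given $z_\Gamma$, only the erased block is unknown. So (4) gives
$$\mathsf h(z)\ge\mathsf h(x)+\pi\eta(\delta)-\pi\delta|B_\ell|\log|A| .$$

Now perform the insertions one at a time. None of them affects the event $E$ in any cell. By the claim, each changes $\phi_a(\sigma^v\cdot)$ only for $v$ in its own cell. By continuity of $\phi_a$, it follows that $S_\Gamma\phi_a(z)=S_\Gamma\phi_a(x)$ unless $\Gamma$ is marked. Therefore
$$\mathbb E\,S_\Gamma\phi_a(z)\ge\mathbb E\,S_\Gamma\phi_a(x)-\pi\delta|\Gamma|a_0 .$$
As $\eta(\delta)/\delta\to\infty$ when $\delta\to0$, the entropy gain exceeds the energy loss for small $\delta$. This contradicts (3) for $\beta\phi_a$. ∎

## 5. Proof of Theorem 3

Write $\omega_k=\operatorname{var}_k\phi$ and $\Sigma(n)=\sum_{k=1}^nk^{d-1}\omega_k$. Suppose that $\phi$ freezes and that $\Sigma(n)=o(\log n)$ along a sequence of $n$. All limits below are along this sequence. Put $\ell=\lceil((1+\Sigma(n))\log n)^{1/(2d)}\rceil$, so that
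$$\ell\to\infty,\qquad\Sigma(n)=o(\ell^d),\qquad\ell^d=o(\log n).$$

Let $\Delta=\max_\nu\int\phi\,d\nu-\min_\nu\int\phi\,d\nu$, over invariant $\nu$. If $\Delta=0$, the equilibrium states do not depend on $\beta$ and there is no transition. So $\Delta>0$.

Let $\mu$ be an equilibrium state of $\beta\phi$ for all large $\beta$. Letting $\beta\to\infty$ shows that $\mu$ maximizes $\int\phi\,d\mu$. Let $x$ have law $\mu$, and use the basic cell $\Gamma=C_n$. We show that maximality makes a certain $\ell$-block rare, and then gain entropy by inserting it.

**Two estimates.** If $y,y'$ agree on a cube $R$ of side $\ell$, then
$$|S_R\phi(y)-S_R\phi(y')|\le2d\,\ell^{d-1}\sum_{k<\ell}\omega_k=o(\ell^d).\tag{6}$$

Next, suppose that one cube of side $\ell$ is chosen in each cell, and that $y,y'$ agree off the union of these cubes. Let $R$ be the cube chosen in $\Gamma$. A site of $\Gamma$ at distance $k\in[1,n]$ from the union is at distance exactly $k$ from the chosen cube of one of the $3^d$ nearest cells. There are at most $3^d\cdot2d(\ell+2k)^{d-1}$ such sites. Hence
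$$|S_{\Gamma\setminus R}\phi(y)-S_{\Gamma\setminus R}\phi(y')|\le3^d\,2d\sum_{k=1}^n(\ell+2k)^{d-1}\omega_{k-1}+n^d\omega_n=o(\ell^d).\tag{7}$$
Indeed, the terms with $k\le\ell$ sum to $o(\ell^d)$ as in (6). Those with $k>\ell$ sum to $O(\Sigma(n))$. Finally, $n^d\omega_n\le d\,\Sigma(n)$ by monotonicity. Both estimates are uniform in all choices.

**Step 1: a rare block.** Choose $y^+,y^-\in X$ with $S_{C_\ell}\phi(y^+)-S_{C_\ell}\phi(y^-)\ge\Delta\ell^d$, and put $W^\pm=y^\pm|_{C_\ell}$. Let $\pi$ be the probability that $W^-$ occurs in $x|_\Gamma$.

In each cell containing $W^-$, replace its lexicographically first occurrence by $W^+$. Call the result $x'$. Apply (6) and (7), choosing an arbitrary cube in each unchanged cell. Since $\mu$ is maximizing,
$$0\ge\mathbb E\,S_\Gamma\phi(x')-\mathbb E\,S_\Gamma\phi(x)\ge\pi\Delta\ell^d-o(\ell^d).$$
Hence $\pi\to0$.

**Step 2: inserting it.** Fix $m=\lfloor n/\ell\rfloor^d$ disjoint cubes of side $\ell$ in $\Gamma$, called slots, and translate them to all cells. In each cell choose a slot uniformly, independently of everything else. Let $J$ record the choices. Obtain $z$ from $x$ by writing $W^-$ in the chosen slots.

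We have $\mathsf h(x,J)=\mathsf h(x)+\log m$. If $W^-$ does not occur in $x|_\Gamma$, the chosen slot is the only slot in $\Gamma$ where $z$ shows $W^-$. To recover $(x,J)_\Gamma$ from $z_\Gamma$, it therefore suffices to know whether $W^-$ occurs in $x|_\Gamma$, the chosen slot if it does, and the erased block. Thus
$$H((x,J)_\Gamma\mid z_\Gamma)\le\log2+\pi\log m+\ell^d\log|A| .$$
Also $|S_\Gamma\phi(z)-S_\Gamma\phi(x)|=O(\ell^d)$, by (7) and the boundedness of $\phi$.

Fix $\beta$ for which $\mu$ is an equilibrium state. By (4),
$$\mathsf h(z)+\beta\,\mathbb E\,S_\Gamma\phi(z)\ge n^dP(\beta\phi)+(1-\pi)\log m-O(\ell^d).$$
Since $\log m\sim d\log n$ and $\ell^d=o(\log n)$, this contradicts (3) for large $n$. ∎

## 6. Proof of Theorem 4

Necessity of (L) follows from Theorem 3, since $\operatorname{var}_k\phi_a\le a_k$. We prove sufficiency.

Present the SFT $Y$ by a finite window $F\ni0$ and a set of allowed patterns on $F$. The *defect set* of $w\in A^{C_N}$ is
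$$D(w)=\{v:v+F\subset C_N\text{ and }w|_{v+F}\text{ is not allowed}\}.$$
Call $Y$ *defect-stable* if, for some presentation, there are $K\ge0$ and $\epsilon_N\to0$ such that
$$\#\{w:D(w)=D\}\le e^{(h+\epsilon_N)N^d+K|D|}\qquad\text{for all }N=2^M,\ D\subset C_N.\tag{8}$$
We show that (L) implies freezing for every defect-stable SFT, and then verify (8) for the four classes.

### 6.1 Defect-stable SFTs freeze under (L)

Take $t$ with $F\subset B_t$. Put $s_i=2^{id}$ and $\alpha_i=a_{2^i+t}$. When $2^i\ge t$,
$$\sum_{2^{i+1}\le k<2^{i+2}}k^{d-1}a_k\le4^ds_i\alpha_i .$$
So (L) and the positivity of $a$ give $c>0$ with
$$\sum_{i=0}^Is_i\alpha_i\ge c(I+1)\qquad\text{for all }I\ge0.\tag{9}$$

Let $D\subset C_N$ be nonempty. For $i\le M$, let $m_i$ be the number of dyadic cubes of side $2^i$ meeting $D$. For $i>M$, put $m_i=N^d/s_i$. Set $\|D\|=\sum_{i\ge0}m_i$, so that $\|D\|\ge m_0=|D|$.

**Lemma 7.** *If $D(w)=D\ne\emptyset$, then $\mathcal E(w)\ge\frac c8\|D\|$.*

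*Proof.* Let $U_i$ be the union of the dyadic cubes of side $2^i$ meeting $D$, with $U_i=C_N$ for $i>M$. Put $f_i=|U_i|=s_im_i$. Then $(f_i)$ is nondecreasing and bounded, while $(m_i)$ is nonincreasing. The sets $U_i$ are nested, and each site of $U_i$ contributes at least $\alpha_i$ to the energy. So
$$\mathcal E(w)\ge\sum_{i\ge0}f_i(\alpha_i-\alpha_{i+1}).\tag{10}$$

For $s\ge0$, put $G(s)=\inf_j(f_j+m_js)$. This function is nonnegative, nondecreasing and concave. The numbers $g_i=G(s_i)$ satisfy
$$f_i\le g_i\le2f_i .$$
For the upper bound take $j=i$. For the lower bound use $f_j\ge f_i$ when $j\ge i$, and $m_js_i\ge f_i$ when $j\le i$.

Set $g_{-1}=s_{-1}=0$ and $\lambda_i=(g_i-g_{i-1})/(s_i-s_{i-1})$. The $\lambda_i$ are nonnegative, and they are nonincreasing by concavity and $G(0)\ge0$. For any sequence $\theta_i$ decreasing to $0$, summation by parts gives
$$\sum_ig_i(\theta_i-\theta_{i+1})=\sum_i\lambda_i(s_i-s_{i-1})\theta_i .$$

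Note that $s_i/2\le s_i-s_{i-1}\le s_i$. Taking $\theta_i=1/s_i$ gives $\frac12\|D\|\le\sum\lambda_i$. Taking $\theta_i=\alpha_i$ and using (10) gives $2\mathcal E(w)\ge\frac12\sum\lambda_is_i\alpha_i$. Finally, $\sum\lambda_is_i\alpha_i\ge c\sum\lambda_i$, by (9), the monotonicity of $(\lambda_i)$ and summation by parts. These three inequalities prove the lemma. ∎

Generate a random nonempty subset of $C_N$ as follows. Select $C_N$. Each selected cube other than a singleton then selects a uniformly random nonempty set of its children. The selected singletons form $D$ with probability
$$(2^{2^d}-1)^{-(m_1+\dots+m_M)}\ge e^{-2^d\|D\|}.$$
Thus $\sum_{D\ne\emptyset}e^{-2^d\|D\|}\le1$. If $\beta c/8\ge K+2^d$, then (8) and Lemma 7 give
$$Z_N(\beta)\le e^{(h+\epsilon_N)N^d}\Big(1+\sum_{D\ne\emptyset}e^{K|D|-\beta c\|D\|/8}\Big)\le2e^{(h+\epsilon_N)N^d}.$$
This is (2).

### 6.2 The four classes are defect-stable

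**Finite extension property** [BMP]. This means that $Y$ is defined by a finite list of forbidden patterns for which there is $g$ with the following property: a pattern on a finite set $S$ is legal whenever it extends to $S+B_g$ with no forbidden pattern.

Let $t$ bound the diameters of the forbidden patterns. Take $F=B_t$, and allow the patterns on $F$ that contain none of them. Given $D$, let $S$ be the set of sites at distance more than $g+t$ from $D\cup(\mathbb Z^d\setminus C_N)$.

If $D(w)=D$, then $w|_{S+B_g}$ contains no forbidden pattern, so $w|_S$ is legal. There are thus at most $p(N)$ choices for $w|_S$. The number of remaining sites is at most $|B_{g+t}||D|+O(N^{d-1})$. This gives (8).

**Group shifts.** Here $A$ is a finite group and the SFT $Y$ is a subgroup of $X$. An example is Ledrappier's shift, defined by $y_v+y_{v+e_1}+y_{v+e_2}=0$ in $\mathbb Z/2$.

Take $F$ large and allow exactly the legal patterns on $F$. They form a subgroup of $A^F$. If $D(w)=D(w')=D$ and $w,w'$ agree on $D+F$, then $w^{-1}w'$ has no defects. So the left side of (8) is at most $|A|^{|F||D|}p_0(N)$, where $p_0(N)$ counts the defect-free patterns.

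Fix $n$. By compactness, an $n$-block of a defect-free pattern is legal once its distance from the boundary exceeds a constant depending on $n$. Hence
$$p_0(N)\le p(n)^{(N/n)^d}|A|^{O_n(N^{d-1})}.$$
As $n$ is arbitrary, $p_0(N)\le e^{hN^d+o(N^d)}$. This gives (8).

**Deterministic SFTs.** Here there are a translation-invariant total order on $\mathbb Z^d$ and a finite set $G$ of sites preceding $0$ such that $y|_G$ determines $y_0$ for $y\in Y$. Examples are periodic orbits, space-time shifts of cellular automata, and Kari's aperiodic deterministic tile sets [Ka].

Take a large $F\supset G\cup\{0\}$ and allow exactly the legal patterns on $F$. Then $w_v$ is determined by the preceding symbols unless $v\in D(w)$ or $v+F\not\subset C_N$. So the left side of (8) is at most $|A|^{|D|+O(N^{d-1})}$.

**Mirror-symmetric SFTs.** We use this name for two kinds of SFT.

1. The window is $F=\{0,1\}^d$, and the set of allowed patterns is invariant under each of the $d$ coordinate reflections of $F$. This includes all symmetric nearest-neighbour constraints, such as the hard-core model, proper colourings and the Burton–Steif shift.
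2. The alphabet is a set of Wang cubes $A\subset\Omega^{2d}$, with a colour from $\Omega$ on each face, and adjacent cubes must match. The set $A$ is closed under exchanging the colours of any one pair of opposite faces. Domino tilings are the case where $\Omega=\{0,1\}$ and exactly one face has colour $1$.

We use the following case of the chessboard estimate [FILS, Bi]. It applies because product measures are reflection positive for reflections through sites.

> Let $N$ be even and $b\ge1$. Let $\mathbb P$ be the law of independent uniform finite-valued spins on $(\mathbb Z/bN\mathbb Z)^d$. Let $E$ be an event depending on the spins in $\{0,\dots,b\}^d$ and invariant under the coordinate reflections of that cube. Let $E_v$ be its translate by $bv$. Then, for every $T\subset C_N$,
> $$\mathbb P\Big(\bigcap_{v\in T}E_v\Big)\le\mathbb P\Big(\bigcap_{v\in C_N}E_v\Big)^{|T|/N^d}.$$

For the second kind take $F=\{0,e_1,\dots,e_d\}$, allowing a pattern when the cube at $0$ matches the other $d$ cubes. For both kinds put
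$$T=\{v:v+F\subset C_N\}\setminus D,\qquad j=N^d-|T|\le|D|+dN^{d-1}.$$

For the first kind, take $b=1$ and spins in $A$. Let $E$ say that the pattern on $F$ is allowed. A torus configuration in all the $E_v$ lifts to a point of $Y$, so there are at most $p(N)$ of them. The left side of (8) is therefore at most
$$|A|^{N^d}\big(p(N)|A|^{-N^d}\big)^{|T|/N^d}\le p(N)|A|^j .$$

For the second kind, take $b=2$ and spins in $\Omega$. Let $E$ say that the spins at the $2d$ face centres of $\{0,1,2\}^d$ form a cube of $A$. Only the $dN^d$ spins at face centres matter, and we regard them as a colouring of the faces of the torus $(\mathbb Z/N\mathbb Z)^d$. The same computation shows that at most $p(N)|\Omega|^{dj}$ colourings lie in $\bigcap_{v\in T}E_v$.

Given $w$ with $D(w)=D$, give the face between $v$ and $v+e_i$ (mod $N$) the colour it has in $w_{v+e_i}$. For $v\in T$, the resulting colours around $v$ are exactly those of $w_v$. So this colouring lies in $\bigcap_{v\in T}E_v$ and determines $w|_T$. The left side of (8) is thus at most $p(N)(|\Omega|^d|A|)^j$.

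In both cases (8) follows. This completes the proof of Theorem 4. ∎

## 7. Proofs of Theorem 5 and Corollary 6

### Proof of Theorem 5

Since $a$ is doubling, sufficiency follows from Theorem 1(b). For necessity, assume $\beta_c<\infty$, so that $P(\beta_c\phi_a)=h$.

**(i)** Fill the cells of side $n$ with independent uniform legal blocks. The entropy per cell is $\log p(n)$. For each $k$, there are at most $2dn^{d-1}$ sites $v\in C_n$ for which $k$ is the largest integer with $v+B_k\subset C_n$. At these sites $r>k$. So (3) gives
$$\kappa(n)\le\frac{2d\beta_c}{n}\sum_{k<n}a_k.\tag{11}$$
This holds for every $Y$ and every profile that freezes it.

Under (i), it yields $a_n\gtrsim\kappa(n)\ge\gamma(n)$. Hypothesis (i) also gives $na_n\gtrsim a_0$, so $a_n\gtrsim n^{-d}$.

**(ii)** The $n$th Rauzy graph has the legal words of length $n$ as vertices and those of length $n+1$ as edges. Its bi-infinite paths form an SFT $Y_n$, on which $r>n/2$. Suppose its directed diameter is at most $Kn$.

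After reversing direction if necessary, some vertex $u$ starts at least $q(n)$ distinct paths of length $n$. Extend $q(n)$ of them to loops at $u$, each of length at most $(K+1)n$. Concatenating $j$ such loops gives $q(n)^j$ paths of length at most $j(K+1)n$, none a prefix of another. So $Y_n$ has entropy at least
$$\frac{\log q(n)}{(K+1)n}=\frac{\gamma(n)}{K+1}.$$
Testing $P(\beta_c\phi_a)=0$ on a measure of maximal entropy of $Y_n$ gives
$$\gamma(n)\le(K+1)\,\beta_c\,a_{\lceil n/2\rceil}.\tag{12}$$

Since $Y$ is infinite, $p(n+1)>p(n)$ by the Morse–Hedlund theorem. So $q(n)\ge2$, that is, $\gamma(n)\ge(\log2)/n$. Now (12) and doubling give $a_n\gtrsim\gamma(n)+1/n$.

**(iii)** Put independent uniform legal blocks on the cubes $2nv+C_n$, and the letter $0$ elsewhere. A cube of side $n+1$ meets at most one of these blocks, so $r>n/2$ at every site. By (3),
$$2^{-d}\kappa(n)\le\beta_c\,a_{\lceil n/2\rceil}.$$
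Since $\kappa(n)\ge\gamma(n)$ and $\kappa(n)\ge n^{-d}\log2$, doubling finishes the proof. ∎

**Two examples.** These show that Theorem 4 and Corollary 6(a) need structural hypotheses.

- The SFT in $\{0,1\}^{\mathbb Z^d}$ forbidding $10$ in direction $e_1$ has $p(n)=(n+1)^{n^{d-1}}$ and $h=0$. By (11), no profile $n^{-\alpha}$ with $\alpha>1$ freezes it. So for $d\ge2$, Theorem 4 does not extend to all SFTs.
- The binary configurations with at most one $1$ satisfy (iii), with $p(n)=q(n)=n^d+1$. A doubling profile freezes this subshift exactly when $a_n\gtrsim n^{-d}\log n$. So low complexity alone does not give the rate $n^{-d}$.

### Proof of Corollary 6

**(a)** We show that $q$ is bounded. Let $K$ be the repetitivity constant, let $n\ge K$, and put $m=\lfloor n/K\rfloor\ge n/(2K)$. Fix $y\in Y$, a legal $n$-block $u$ and a direction $e$.

For each continuation $u'$ of $u$ in direction $e$, the pattern $u\cup u'$ lies in a legal $2n$-block. So it occurs in $y|_{C_{2Kn}}$, with $u$ at some position $s(u')\in C_{2Kn}$.

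Suppose that $t=s(u'')-s(u')$ satisfies $|t|<m$. The two occurrences of $u$ show that $u_v=u_{v+t}$ whenever both sites lie in $C_n$. Now $u$ contains every legal $m$-block, and any two sites differing by $t$ lie in a cube of side $m$. So every point of $Y$ has period $t$. In particular $y$ does, and hence $u'=u''$.

Distinct continuations therefore have positions at distance at least $m$, which gives
$$q(n)\le\lceil2Kn/m\rceil^d\le(4K^2)^d .$$
Thus $\gamma(n)=O(n^{-d})$. By Theorem 1(b), every profile with $a_n\gtrsim n^{-d}$ freezes $Y$. A profile with $a_n=o(n^{-d})$ is excluded by Theorem 3.

**(b)** Sufficiency was just proved. The subshift $Y$ is minimal and $p(n)\le Kn$, so (12) applies. Its proof did not use doubling. Applied at $2n$, together with $q(2n)\ge2$, it gives $a_n\gtrsim1/n$.

**(c)** If the partial quotients are bounded, then $Y$ is linearly repetitive [MH], and (a) applies.

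Otherwise $Y$ contains arbitrarily high powers [Mi]. Let $u^{2k}$ be legal, and put $g=|u|$ and $n=kg$. Since $Y$ has no periodic points, the period $g$ eventually breaks to the right of any occurrence of $u^{2k}$. So there is $y\in Y$ such that $y_{[-2n,0)}$ has period $g$ and $y_0\ne y_{-g}$.

For $0\le j<k$, the words $y_{[-jg-n,\,-jg)}$ are all equal. Their continuations $y_{[-jg,\,-jg+n)}$ first break the period at different places, so they are distinct. Thus $q(n)\ge k$, and $q$ is unbounded. By Theorem 5(ii), the profile $1/n$ does not freeze $Y$. ∎

**One-sided shifts.** For $d=1$, let $r^+(x)=\min\{k:x_0\cdots x_k\text{ is illegal}\}$. Invariant measures on $A^{\mathbb N}$ and $A^{\mathbb Z}$ correspond, with equal entropies. By invariance, $\mu(r^+\le2k)=\mu(r\le k)$, so $\lceil r^+/2\rceil$ has the same law as $r$.

For doubling $a$, the integrals $\int a_{r^+}\,d\mu$ and $\int a_r\,d\mu$ are therefore comparable, uniformly in $\mu$. So one-sided and two-sided freezing are equivalent. In particular, the one-sided potential $-1/(r^++1)$ freezes every primitive substitution shift. This extends the Thue–Morse result of [BCHL], apart from its numerical bound on $\beta_c$, and includes the Fibonacci freezing statement of [BL2].

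## References

[BCHL] N. Bédaride, J. Cassaigne, P. Hubert, R. Leplaideur, *Freezing phase transition for the Thue–Morse subshift*, arXiv:2511.01034.

[Bi] M. Biskup, *Reflection positivity and phase transitions in lattice spin models*, in Lecture Notes in Math. 1970, Springer, 2009.

[BKL] J. Buzzi, B. Kloeckner, R. Leplaideur, *Nonlinear thermodynamical formalism*, Ann. H. Lebesgue 6 (2023).

[BL1] H. Bruin, R. Leplaideur, *Renormalization, thermodynamic formalism and quasi-crystals in subshifts*, Comm. Math. Phys. 321 (2013).

[BL2] H. Bruin, R. Leplaideur, *Renormalization, freezing phase transitions and Fibonacci quasicrystals*, Ann. Sci. Éc. Norm. Supér. 48 (2015).

[BMP] R. Briceño, K. McGoff, R. Pavlov, *Factoring onto $\mathbb Z^d$ subshifts with the finite extension property*, Proc. Amer. Math. Soc. 146 (2018).

[CKQ] J.-R. Chazottes, T. Kucherenko, A. Quas, *Freezing phase transitions for lattice systems and higher-dimensional subshifts*, arXiv:2504.20881.

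[DHS] F. Durand, B. Host, C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999).

[Em] J. Emme, *Thermodynamic formalism and $k$-bonacci substitutions*, arXiv:1602.08340.

[FILS] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Phase transitions and reflection positivity. I*, Comm. Math. Phys. 62 (1978).

[He] C. E. Hedges, *On the equivalence of equilibrium and freezing states in dynamical systems*, arXiv:2412.05639.

[Ho] F. Hofbauer, *Examples for the nonuniqueness of the equilibrium state*, Trans. Amer. Math. Soc. 228 (1977).

[Is] S. Ishaq, *The Parry simplex: freezing phase transitions for topological Markov chains*, arXiv:2309.03503.

[JLS] Y. Jiang, Z. Li, Y. Sun, *Typical periodic optimization and freezing phase transition: Dini potentials and beyond*, arXiv:2610.31327.

[Ka] J. Kari, *The nilpotency problem of one-dimensional cellular automata*, SIAM J. Comput. 21 (1992).

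[Ke] G. Keller, *Equilibrium States in Ergodic Theory*, Cambridge University Press, 1998.

[KT] T. Kucherenko, D. J. Thompson, *Measures of maximal entropy for suspension flows over the full shift*, Math. Z. 294 (2020).

[MH] M. Morse, G. A. Hedlund, *Symbolic dynamics II. Sturmian trajectories*, Amer. J. Math. 62 (1940).

[Mi] F. Mignosi, *Infinite words with linear subword complexity*, Theoret. Comput. Sci. 65 (1989).

[So] B. Solomyak, *Nonperiodicity implies unique composition for self-similar translationally finite tilings*, Discrete Comput. Geom. 20 (1998).
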